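\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{enumitem}
\setlist[enumerate]{nosep,topsep=0.3em}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[vlined,ruled,algo2e]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\OPT{\mathrm{OPT}}
\newcommand\cB{\mathcal{B}}
\newcommand\cL{\mathcal{L}}
\DeclareMathOperator{\odd}{odd}
\newcommand{\symdiff}{\bigtriangleup}

\title{A Short Proof of the $1.5$-Approximation for Path TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zenklusen's theorem [SODA, 2019] that the Metric Path Traveling Salesman Problem (Path TSP) has a polynomial-time $1.5$-approximation. The original algorithm solves the Held-Karp relaxation, lists all $s$-$t$ cuts of value below $3$, which are few by a theorem of Karger, and runs a dynamic program over this list. We show that the list can be found by trial and error. Starting from the empty list, we run the dynamic program, correct parities, and append the cuts of an optimal dual solution to the parity correction problem. Whenever the resulting path is too long, one of these cuts is a prefix of a fixed optimal path that was not yet on the list. As there are only $n-1$ prefixes, one of the first $n$ attempts succeeds. No near-minimum cuts have to be counted or enumerated. We also simplify the dynamic program, whose analysis now needs neither the spanning tree polytope nor submodularity.
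\end{abstract}

\section{Introduction}

An instance of the Metric Path Traveling Salesman Problem (Path TSP) consists of a complete graph $G=(V,E)$ on $n$ vertices, lengths $\ell\colon E\to\mathbb{Q}_{\geq 0}$ obeying the triangle inequality, and two distinct vertices $s$ and $t$. One seeks a Hamiltonian $s$-$t$ path of minimum length, and we write $\OPT$ for this length. For the tour version (TSP), Christofides~\cite{christofides} and Serdyukov~\cite{serdyukov} obtained the ratio $1.5$ in the 1970s. Reaching the same ratio for paths took another forty years and a long sequence of improvements (see Table~\ref{tab:prev}), completed by Zenklusen~\cite{zenklusen}. The subject of this paper is a simpler proof of his result.

\begin{table}[h]
\centering
\begin{tabular}{ll}
Reference & Ratio\\ \toprule
Hoogeveen~\cite{hoogeveen} & $1.667$\\
An, Kleinberg, and Shmoys~\cite{aks} & $1.618$\\
Seb\H{o}~\cite{sebo} & $1.6$\\
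Vygen~\cite{vygen} & $1.599$\\
Gottschalk and Vygen~\cite{gv} & $1.566$\\
Seb\H{o} and van Zuylen~\cite{svz} & $1.529$\\
Traub and Vygen~\cite{tv} & $1.5+\epsilon$\\
Zenklusen~\cite{zenklusen} & $1.5$\\
Traub, Vygen, and Zenklusen~\cite{tvz} with Karlin, Klein, and Oveis Gharan~\cite{kko} & slightly below $1.5$
\end{tabular}
\caption{Known approximation ratios for Path TSP (rounded).}
\label{tab:prev}
\end{table}

The common template is to connect first and to repair parities afterwards. For $F\subseteq E$, let $\odd(F)$ be the set of vertices of odd degree in $(V,F)$, and call $F$ a \emph{$Q$-join} if $\odd(F)=Q$. Given a spanning tree $T$, let
\[
Q_T\coloneqq\odd(T)\symdiff\{s,t\}\enspace,
\]
a set of even size, and let $J$ be a $Q_T$-join. The multigraph formed by $T$ and $J$ is connected, and its vertices of odd degree are $s$ and $t$. It therefore has an Eulerian $s$-$t$ trail. \emph{Shortcutting} this trail, that is, keeping the last visit to $t$ and the first visit to every other vertex, gives a Hamiltonian $s$-$t$ path of length at most $\ell(T)+\ell(J)$. So it is enough to achieve $\ell(T)\leq\OPT$ and $\ell(J)\leq\OPT/2$.

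Following Wolsey~\cite{wolsey}, one bounds $\ell(J)$ by means of a vector $z\in\mathbb{R}^E_{\geq0}$ that has value at least $2$ on every cut with an odd number of vertices of $Q_T$ on each side. A shortest $Q_T$-join then has length at most half that of $z$. For TSP, an optimal tour is such a vector, whatever the tree. An optimal $s$-$t$ path falls short on exactly $n-1$ cuts, namely its own prefixes, which it crosses only once.

\subsection{Prior results and motivation}

Starting with~\cite{aks}, work on Path TSP took an optimal solution $x^*$ of the Held-Karp relaxation as its point of reference, and dealt with the $s$-$t$ cuts on which $x^*$ has value below $2$. Traub and Vygen~\cite{tv} used a recursive dynamic program, of a kind going back to Blum et al.~\cite{blum}, to guess which of these cuts an optimal path crosses once and which it crosses at least three times.

Zenklusen~\cite{zenklusen} removed the recursion, and with it the $\epsilon$. His proof has three parts (see also the book~\cite[Chapter~16]{book}).
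\begin{enumerate}
\item Compute $x^*$ and the family $\cB$ of all $s$-$t$ cuts on which $x^*$ has value below $3$. This takes Karger's bound on the number of near-minimum cuts~\cite{karger} and an algorithm to enumerate them, such as~\cite{nni}.
\item By dynamic programming, find a shortest Held-Karp solution $y$ that, on each cut of $\cB$, has value at least $3$ or consists of a single edge of value $1$. The correctness proof describes the Held-Karp polytope through the spanning tree polytope, and uses submodularity of the cut function.
\item Take a shortest spanning tree in the support of $y$, and bound the join by $z=(x^*+y)/2$.
\end{enumerate}

Later, Traub, Vygen, and Zenklusen~\cite{tvz} reduced Path TSP to TSP at a loss of $\epsilon$ in the ratio. Other proofs of this reduction appear in~\cite{book,li}. Because of the loss, Christofides' algorithm gives only $1.5+\epsilon$ in this way, and to reach $1.5$ one has to invoke the much deeper result of~\cite{kko}. To our knowledge, these are the only two routes to the ratio $1.5$ so far.

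\subsection{Our results}

We give a new proof of the following theorem.

\begin{theorem}[Zenklusen~\cite{zenklusen}]\label{thm:main}
Given an instance of Path TSP, a Hamiltonian $s$-$t$ path of length at most $1.5\cdot\OPT$ can be computed in deterministic polynomial time.
\end{theorem}

Our idea is to let an optimal path take the place of $x^*$. Its $s$-$t$ cuts of value below $3$ are just its $n-1$ prefixes, so no counting theorem is needed. We do not know these cuts, but we show that each failed attempt at parity correction produces a short list of cuts that contains a new one. A pigeonhole argument thus replaces part~(i). In part~(ii), we drop the degree constraints and compute the tree separately from $y$. The verification then reduces to counting how often a sequence of vertices changes sides of a cut. Beyond shortest paths, spanning trees, and minimum cuts, we use only two classical facts: the duality theorem of Edmonds and Johnson for joins, in algorithmic form, and the solvability of linear programs that have a separation oracle.

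Several ingredients are borrowed. The design of the dynamic program comes from~\cite{tv,zenklusen}. The alternative ``one edge or value at least $3$'' on a family of cuts that need not be a chain, and the averaging of two vectors so that $1+3=2+2$, come from~\cite{zenklusen}. Cuts from the dual of a join problem were first used to guide such a dynamic program in~\cite{tvz}, within a recursion of constant depth. What we add is to accumulate these cuts in one list, much as in a cutting plane method, and to measure progress by the number of prefixes on the list.

\subsection{Organization of the paper}

Section~\ref{sec:approach} states what we require of the dynamic program, presents the algorithm, and derives Theorem~\ref{thm:main}. Section~\ref{sec:dp} supplies the dynamic program.

\section{Our approach}\label{sec:approach}

For $C\subseteq V$, let $\delta(C)$ be the set of edges with exactly one endpoint in $C$. For $x\in\mathbb{R}^E$ and $F\subseteq E$, we write $x(F)\coloneqq\sum_{e\in F}x(e)$ and $\ell(x)\coloneqq\sum_{e\in E}\ell(e)x(e)$, and $\chi^F$ is the characteristic vector of $F$. A \emph{cut} is a nonempty set $C\subseteq V\setminus\{t\}$. It is an \emph{$s$-$t$ cut} if $s\in C$.

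For the analysis, fix an optimal Hamiltonian $s$-$t$ path $P\subseteq E$. Its \emph{prefixes} are the $n-1$ sets formed by its first $j$ vertices, for $1\leq j\leq n-1$. The path $P$ crosses every cut. It does so an odd number of times precisely for $s$-$t$ cuts, and exactly once precisely for prefixes. Hence, for every cut $C$,
\begin{equation}\label{eq:P}
|P\cap\delta(C)|\geq
\begin{cases}
2 & \text{if } s\notin C,\\
1 & \text{if $C$ is a prefix,}\\
3 & \text{if $C$ is any other $s$-$t$ cut.}
\end{cases}
\end{equation}

We use duality for joins in the following form. It is due to Edmonds and Johnson~\cite{ej}; for computing a dual solution with laminar support, see also~\cite{karzanov} and~\cite[Lemma~18]{tvz}.\footnote{A family is \emph{laminar} if any two of its sets are disjoint or nested. To obtain sets that avoid $t$, replace each set containing $t$ by its complement. This preserves laminarity, the edge set $\delta(C)$, and the parity of $|C\cap Q|$. Laminarity only serves to give an explicit bound on $|\cL|$.}

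\begin{theorem}[Edmonds and Johnson]\label{thm:EJ}
Given $Q\subseteq V$ of even size, one can compute in polynomial time a $Q$-join $J$, a laminar family $\cL$ of cuts $C$ with $|C\cap Q|$ odd, and weights $\lambda\in\mathbb{R}^{\cL}_{\geq0}$ such that
\begin{equation}\label{eq:dual}
\sum_{C\in\cL}\lambda_C=\ell(J)
\qquad\text{and}\qquad
\sum_{C\in\cL:\; e\in\delta(C)}\lambda_C\leq\ell(e)\quad\text{for all } e\in E\enspace.
\end{equation}
\end{theorem}

The dynamic program receives a list of $s$-$t$ cuts. It returns a tree, together with a vector that can make up for $P$ on those cuts of the list that may need parity correction.

\begin{definition}[$\cB$-adapted pair]\label{def:adapted}
Let $\cB$ be a family of $s$-$t$ cuts. A spanning tree $T$ and a vector $y\in\mathbb{R}^E_{\geq0}$ form a \emph{$\cB$-adapted pair} if
\begin{enumerate}
\item\label{it:two} $y(\delta(C))\geq2$ for every cut $C$ with $s\notin C$,
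\item\label{it:one} $y(\delta(C))\geq1$ for every $s$-$t$ cut $C$, and
\item\label{it:three} every $C\in\cB$ satisfies $y(\delta(C))\geq3$ or $|T\cap\delta(C)|=1$.
\end{enumerate}
\end{definition}

For example, $(P,\chi^P)$ is $\cB$-adapted for every $\cB$. In Section~\ref{sec:dp} we show how to find a pair that is no longer than this one.

\begin{theorem}\label{thm:dp}
Given a family $\cB$ of $s$-$t$ cuts, a $\cB$-adapted pair $(T,y)$ with $\ell(T)\leq\OPT$ and $\ell(y)\leq\OPT$ can be computed in time polynomial in $|\cB|$ and the size of the instance.
\end{theorem}

Algorithm~\ref{alg:main} alternates between Theorems~\ref{thm:dp} and~\ref{thm:EJ}.

\begin{algorithm2e}[h]
\DontPrintSemicolon
$\cB\gets\emptyset$.\;
\For{$n$ rounds}{
Compute a $\cB$-adapted pair $(T,y)$ as in Theorem~\ref{thm:dp}.\;
Compute $J$, $\cL$, and $\lambda$ as in Theorem~\ref{thm:EJ}, for $Q=Q_T$.\;
Record the Hamiltonian $s$-$t$ path obtained from $T$ and $J$ by shortcutting.\;
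Add the $s$-$t$ cuts of $\cL$ to $\cB$.\;
}
\Return{the shortest recorded path.}
\caption{Path TSP with a growing list of cuts}
\label{alg:main}
\end{algorithm2e}

\begin{theorem}\label{thm:ratio}
The path returned by Algorithm~\ref{alg:main} has length at most $1.5\cdot\OPT$.
\end{theorem}

\begin{proof}
There are $n$ rounds and only $n-1$ prefixes. So in some round no new prefix is added to $\cB$. Fix such a round, and let $\cB$ be the list at its start. Every prefix in $\cL$ then belongs to $\cB$. We claim that
\begin{equation}\label{eq:four}
|P\cap\delta(C)|+y(\delta(C))\geq4\qquad\text{for all } C\in\cL\enspace.
\end{equation}
By~\eqref{eq:P} and Definition~\ref{def:adapted}, the left-hand side is at least $2+2$ if $s\notin C$, and at least $3+1$ if $C$ is an $s$-$t$ cut other than a prefix. Now let $C\in\cL$ be a prefix, so that $C\in\cB$. Since $|C\cap Q_T|$ is odd, $s\in C$, and $t\notin C$, the number $|C\cap\odd(T)|$ is even. Summing the degrees in $T$ over $C$ shows that $|T\cap\delta(C)|$ is even as well. Thus $y(\delta(C))\geq3$ by property~\ref{it:three}, and the left-hand side is at least $1+3$. This proves~\eqref{eq:four}.

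Combining~\eqref{eq:dual} and~\eqref{eq:four} gives
\[
4\,\ell(J)=\sum_{C\in\cL}4\lambda_C
\leq\sum_{C\in\cL}\lambda_C\big(|P\cap\delta(C)|+y(\delta(C))\big)
\leq\ell(P)+\ell(y)\leq2\,\OPT\enspace.
\]
The path recorded in this round therefore has length at most $\ell(T)+\ell(J)\leq1.5\cdot\OPT$.
\end{proof}

\begin{corollary}\label{cor:time}
Algorithm~\ref{alg:main} runs in polynomial time.
\end{corollary}

\begin{proof}
The $s$-$t$ cuts of a laminar family all contain $s$ and are therefore nested. So each round adds fewer than $n$ cuts, and $|\cB|<n^2$ throughout. The claim follows from Theorems~\ref{thm:EJ} and~\ref{thm:dp}.
\end{proof}

Theorem~\ref{thm:ratio} and Corollary~\ref{cor:time} give Theorem~\ref{thm:main}, once Theorem~\ref{thm:dp} is proved.

\section{Dynamic program to compute a $\cB$-adapted pair}\label{sec:dp}

Fix a family $\cB$ of $s$-$t$ cuts. The prefixes that lie in $\cB$ break $P$ into subpaths. As in~\cite{tv,zenklusen}, we compute a lower bound for every candidate for such a subpath, and then string candidates together as cheaply as possible.

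A \emph{block} is a tuple $\beta=(A,B,u,v)$ with $A,B\in\cB\cup\{\emptyset,V\}$, $A\subseteq B$, and $u,v\in W\coloneqq B\setminus A$. We allow $u=v$. Let $T_\beta$ be a shortest spanning tree of the induced subgraph $G[W]$. Let $x_\beta$ minimize $\ell(x)$ over all $x\in\mathbb{R}^E_{\geq0}$ that vanish outside the edges of $G[W]$ and satisfy, for every nonempty $X\subseteq W\setminus\{v\}$,
\begin{equation}\label{eq:LP}\tag{LP($\beta$)}
x(\delta(X))\geq
\begin{cases}
2 & \text{if } u\notin X,\\
1 & \text{if } u\in X \text{ and } A\cup X\notin\cB,\\
3 & \text{if } u\in X \text{ and } A\cup X\in\cB.
\end{cases}
\end{equation}
This linear program is feasible because $G[W]$ is complete, and bounded because $\ell\geq0$. The \emph{cost} of the block is $c(\beta)\coloneqq\max\{\ell(T_\beta),\ell(x_\beta)\}$.

A \emph{route} is a sequence of blocks $\beta_i=(B_{i-1},B_i,u_i,v_i)$, for $i=1,\ldots,k$, with $B_0=\emptyset$, $B_k=V$, $u_1=s$, and $v_k=t$. Its \emph{links} are the edges $\{v_i,u_{i+1}\}$ for $i<k$, and we denote the set of links by $F$. The \emph{cost} of the route is $\ell(F)+\sum_{i=1}^k c(\beta_i)$. We compute a route of minimum cost and return
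\[
T\coloneqq F\cup\bigcup_{i=1}^k T_{\beta_i}
\qquad\text{and}\qquad
y\coloneqq\chi^F+\sum_{i=1}^k x_{\beta_i}\enspace.
\]
The sets $W_i\coloneqq B_i\setminus B_{i-1}$ partition $V$, and the links join them in a row, so $T$ is a spanning tree. Both $\ell(T)$ and $\ell(y)$ are at most the cost of the route. Theorem~\ref{thm:dp} therefore follows from the next three lemmas.

\begin{lemma}\label{lem:cheap}
Some route has cost at most $\OPT$.
\end{lemma}

\begin{proof}
Let $B_1\subsetneq\cdots\subsetneq B_{k-1}$ be all the prefixes that belong to $\cB$ (possibly $k=1$), and let $B_0=\emptyset$ and $B_k=V$. The path $P$ visits $W_i=B_i\setminus B_{i-1}$ along a subpath $P_i$, say from $u_i$ to $v_i$. The blocks $\beta_i=(B_{i-1},B_i,u_i,v_i)$ form a route whose links are the remaining edges of $P$. So it suffices to show $c(\beta_i)\leq\ell(P_i)$.

Since $P_i$ is a spanning tree of $G[W_i]$, we have $\ell(T_{\beta_i})\leq\ell(P_i)$. To obtain $\ell(x_{\beta_i})\leq\ell(P_i)$, we check that $\chi^{P_i}$ is feasible for LP($\beta_i$). Let $X\subseteq W_i\setminus\{v_i\}$ be nonempty. If $u_i\notin X$, then $P_i$ enters and leaves $X$, so it has at least two edges in $\delta(X)$. If $u_i\in X$, it has an odd number of edges in $\delta(X)$. This number is $1$ only if $X$ is an initial segment of $P_i$. In that case $B_{i-1}\cup X$ is a prefix strictly between $B_{i-1}$ and $B_i$, and hence not in $\cB$.
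\end{proof}

\begin{lemma}\label{lem:adapted}
The pair $(T,y)$ is $\cB$-adapted.
\end{lemma}

\begin{proof}
Fix a cut $C$ and consider the sequence
\[
s=u_1,\;v_1,\;u_2,\;v_2,\;\ldots,\;u_k,\;v_k=t\enspace.
\]
A \emph{switch} is a pair of consecutive entries of which exactly one lies in $C$. Let $a$ be the number of switches. Let $b$ be the number of indices $i$ such that $W_i$ meets both $C$ and $V\setminus C$, although $(u_i,v_i)$ is not a switch.

A switch $(v_i,u_{i+1})$ is a link in $\delta(C)$. If $W_i$ meets both $C$ and $V\setminus C$, let $X$ be the one of the sets $W_i\cap C$ and $W_i\setminus C$ that avoids $v_i$. Then $x_{\beta_i}(\delta(C))=x_{\beta_i}(\delta(X))$. By LP($\beta_i$), this value is at least $1$ if $(u_i,v_i)$ is a switch, and at least $2$ otherwise. Altogether,
\begin{equation}\label{eq:count}
y(\delta(C))\geq a+2b\enspace.
\end{equation}

If $s\notin C$, then $a$ is even. If moreover $a=0$, then $C$ contains no entry of the sequence but meets some $W_i$, so $b\geq1$. This proves property~\ref{it:two}. If $s\in C$, then $a$ is odd, which proves property~\ref{it:one}.

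For property~\ref{it:three}, let $C\in\cB$ satisfy $y(\delta(C))<3$. As $a$ is odd, \eqref{eq:count} forces $a=1$ and $b=0$. Thus the sequence starts in $C$ and leaves it for good at the only switch. Every $W_j$ with $u_j,v_j\in C$ is contained in $C$, and every $W_j$ with $u_j,v_j\notin C$ is disjoint from $C$. If the switch were of the form $(u_i,v_i)$, we would have $C=B_{i-1}\cup X$ with $u_i\in X\subseteq W_i\setminus\{v_i\}$. Then LP($\beta_i$) would give $y(\delta(C))\geq x_{\beta_i}(\delta(X))\geq3$, a contradiction. So the switch is of the form $(v_i,u_{i+1})$ and $C=B_i$. The link $\{v_i,u_{i+1}\}$ is the only edge of $T$ in $\delta(B_i)$.
\end{proof}

\begin{lemma}\label{lem:time}
A route of minimum cost can be found in time polynomial in $|\cB|$ and the size of the instance.
\end{lemma}

\begin{proof}
There are at most $(|\cB|+2)^2n^2$ blocks. In~\ref{eq:LP}, at most $|\cB|$ constraints have right-hand side $3$, and these can be checked one by one. If they hold, the remaining ones hold exactly when every cut of $G[W]$ has value at least $2$ under $x$ with one unit added on the edge $\{u,v\}$ (nothing is added if $u=v$). A minimum cut computation thus solves the separation problem, and the ellipsoid method finds $x_\beta$ in polynomial time~\cite{gls}.

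Now form a digraph whose nodes are the blocks, with node weights $c$ and an arc of length $\ell(\{v,u'\})$ from each $(A,B,u,v)$ to each $(B,B',u',v')$. Routes are the paths from a node $(\emptyset,\cdot,s,\cdot)$ to a node $(\cdot,V,\cdot,t)$, so a shortest path computation finds a cheapest one.
\end{proof}

\section{Conclusions}

The ratio $1.5$ for Path TSP does not depend on the structure or the number of small cuts of a Held-Karp solution. It is enough that a path has only $n-1$ prefixes, and that a parity correction which is too expensive exhibits a new one in its dual. The price is that we run the dynamic program $n$ times instead of once. In return, the list has fewer than $n^2$ cuts, so we solve $O(n^7)$ linear programs in total, whereas the bounds given in~\cite{zenklusen} amount to $O(n^{10})$. Like that proof, ours compares the solution with $\OPT$ and says nothing about the integrality gap of the Held-Karp relaxation. It would be interesting to know whether the linear programs for the blocks can be avoided too, leaving a $1.5$-approximation built from spanning trees, matchings, and shortest paths alone.

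\begin{thebibliography}{99}\small

\bibitem{aks} H.-C. An, R. Kleinberg, and D. B. Shmoys. Improving Christofides' algorithm for the $s$-$t$ path TSP. \emph{Journal of the ACM}, 62(5), 2015.

\bibitem{blum} A. Blum, S. Chawla, D. R. Karger, T. Lane, A. Meyerson, and M. Minkoff. Approximation algorithms for orienteering and discounted-reward TSP. \emph{SIAM Journal on Computing}, 37(2), 2007.

\bibitem{christofides} N. Christofides. Worst-case analysis of a new heuristic for the travelling salesman problem. Technical Report 388, Carnegie Mellon University, 1976.

\bibitem{ej} J. Edmonds and E. L. Johnson. Matching, Euler tours and the Chinese postman. \emph{Mathematical Programming}, 5:88--124, 1973.

\bibitem{gv} C. Gottschalk and J. Vygen. Better $s$-$t$-tours by Gao trees. \emph{Mathematical Programming}, 172:191--207, 2018.

\bibitem{gls} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

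\bibitem{hoogeveen} J. A. Hoogeveen. Analysis of Christofides' heuristic: Some paths are more difficult than cycles. \emph{Operations Research Letters}, 10(5), 1991.

\bibitem{karger} D. R. Karger. Minimum cuts in near-linear time. \emph{Journal of the ACM}, 47(1), 2000.

\bibitem{kko} A. R. Karlin, N. Klein, and S. Oveis Gharan. A (slightly) improved approximation algorithm for metric TSP. \emph{Operations Research}, 72(6):2543--2594, 2024.

\bibitem{karzanov} A. V. Karzanov. How to tidy up a symmetric set-system by use of uncrossing operations. \emph{Theoretical Computer Science}, 157(2), 1996.

\bibitem{li} H. Li. Reducing asymmetric path TSP to asymmetric TSP. arXiv:2611.21453, 2026.

\bibitem{nni} H. Nagamochi, K. Nishimura, and T. Ibaraki. Computing all small cuts in an undirected network. \emph{SIAM Journal on Discrete Mathematics}, 10(3), 1997.

\bibitem{sebo} A. Seb\H{o}. Eight-fifth approximation for the path TSP. In \emph{Proceedings of IPCO}, 2013.

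\bibitem{svz} A. Seb\H{o} and A. van Zuylen. The salesman's improved paths through forests. \emph{Journal of the ACM}, 66(4), 2019.

\bibitem{serdyukov} A. I. Serdyukov. On some extremal walks in graphs (in Russian). \emph{Upravlyaemye Sistemy}, 17, 1978.

\bibitem{tv} V. Traub and J. Vygen. Approaching $3/2$ for the $s$-$t$-path TSP. \emph{Journal of the ACM}, 66(2), 2019.

\bibitem{book} V. Traub and J. Vygen. \emph{Approximation Algorithms for Traveling Salesman Problems}. Cambridge University Press, 2025.

\bibitem{tvz} V. Traub, J. Vygen, and R. Zenklusen. Reducing path TSP to TSP. \emph{SIAM Journal on Computing}, 51(3), 2022. arXiv:1907.10376.

\bibitem{vygen} J. Vygen. Reassembling trees for the traveling salesman. \emph{SIAM Journal on Discrete Mathematics}, 30(2), 2016.

\bibitem{wolsey} L. A. Wolsey. Heuristic analysis, linear programming and branch and bound. \emph{Mathematical Programming Study}, 13:121--134, 1980.

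\bibitem{zenklusen} R. Zenklusen. A $1.5$-approximation for path TSP. In \emph{Proceedings of SODA}, pages 1539--1549, 2019. arXiv:1805.04131.

\end{thebibliography}

\end{document}
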